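\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{The positive action conjecture for toric ALE four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawking and Pope conjectured that scalar-flat ALE four-manifolds have nonnegative mass. LeBrun found counterexamples, which left the problem of deciding on which manifolds the conjecture is true. We solve this problem for metrics invariant under a two-torus. The positive mass theorem holds on a toric ALE manifold if and only if its isotropy circles satisfy an inequality of Reid--Tai type, and in that case the metrics of zero mass are the Gibbons--Hawking metrics. No spin, K\"ahler or topological hypothesis is made. In particular, the conjecture holds for every toric ALE manifold with group $\ZZ_2$ at infinity.
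\end{abstract}

\maketitle

\section{Introduction}

We first fix the class of spaces to be studied. The notation $O_\infty(r^{s})$ means that, for every $j\geq 0$, the derivatives of order $j$ are $O(r^{s-j})$.

\begin{definition}
Let $(M,g)$ be a complete, connected, oriented Riemannian four-manifold with integrable scalar curvature $R$, on which a two-torus $T$ acts effectively by isometries. We call $(M,g)$ \emph{toric ALE} if there are
\begin{enumerate}
\item a finite group $\Gamma\subset \U(1)^2$ acting freely on $S^3$, and an isomorphism $T\cong \U(1)^2/\Gamma$;
\item an equivariant diffeomorphism from the complement of a compact subset of $M$ to the complement of a ball in $\CC^2/\Gamma$, under which $g=\delta+k$ with $k=O_\infty(r^{-\tau})$ for some $\tau>1$.
\end{enumerate}
The \emph{mass} of $(M,g)$ is
\begin{align}\label{massdef}
m=\frac{1}{12\pi^2}\lim_{r\to\infty}\int_{S_r/\Gamma}(\partial_jk_{ij}-\partial_ik_{jj})\,\nu^i\,dS.
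\end{align}
\end{definition}

The limit exists and is independent of the chart \cite{Bartnik}. The group $\Gamma$ is cyclic, and we may assume that $\tau<2$.

Let $\Lambda=\{v\in\mathfrak t:\exp(2\pi v)=1\}$, and let $K_1,K_2\in\Lambda$ generate the rotations of the two coordinates of $\CC^2$. The orbit space $\Sigma=M/T$ is a surface with corners. Its edges, called \emph{rods}, are the images of the surfaces fixed by circle subgroups of $T$. The \emph{label} of a rod is the primitive vector of $\Lambda$, defined up to sign, which generates that circle. Exactly two rods are noncompact, and their labels are $K_1$ and $K_2$.

\begin{definition}
The \emph{age} of a rod $I$ with label $\alpha K_1+\beta K_2$ is
\[
\age(I)=|\alpha|+|\beta|.
\]
\end{definition}

The ages depend only on the action. On a toric resolution of $\CC^2/\Gamma$, the number $\age(I)-1$ is the discrepancy of the corresponding curve, and the condition that all ages be at least $1$ is the Reid--Tai criterion for a canonical singularity \cite{Reid}. In general $M$ has no invariant complex structure, and the labels may wind around the origin in both directions.

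The generalized positive action conjecture of Hawking and Pope \cite{HP} asserts that a scalar-flat ALE four-manifold has $m\geq0$, with equality only when the metric is Ricci-flat and half conformally flat. The earlier results closest to ours are the following.
\begin{itemize}
\item For trivial $\Gamma$ the conjecture was proved by Schoen and Yau \cite{SY}. Nakajima \cite{Nakajima} and Dahl \cite{Dahl} proved positivity on spin manifolds, provided that the spin structure at infinity admits a parallel spinor.

\item LeBrun constructed scalar-flat K\"ahler metrics of negative mass on $\mathcal O(-n)$ for $n\geq3$ \cite{LeBrun}. Hein and LeBrun computed the mass of an arbitrary K\"ahler ALE manifold \cite{HL}. Applied to the metrics of Calderbank and Singer \cite{CS}, with a suitable orientation, their formula gives a toric counterexample for every cyclic $\Gamma$ of order at least $3$.

\item Brill's expression for the mass of an axisymmetric metric \cite{Brill} was extended to asymptotically Euclidean toric metrics by Alaee and Kunduri \cite{AK}. Alaee, Khuri and Kunduri \cite{AKK} bound the mass of a toric ALE manifold from below in terms of the Ricci-flat metric with the same rod data. That metric generally has cone singularities, whose angles enter the bound. See \cite{KL} for its existence.
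\end{itemize}

Our main theorem determines all the toric manifolds on which the conjecture holds for invariant metrics.

\begin{theorem}\label{main}
Let $(M,g)$ be a toric ALE manifold.
\begin{enumerate}
\item Suppose that every rod has age at least $1$, and that $R\geq0$. Then $m\geq0$. Equality holds if and only if $(M,g)$ is isometric to a Gibbons--Hawking ALE space with $|\Gamma|$ collinear centers.
\item Suppose that some rod has age less than $1$. Then $M$ admits a $T$-invariant scalar-flat ALE metric of negative mass.
\end{enumerate}
\end{theorem}

Part (1) is proved in Sections \ref{formula} and \ref{GH}. For each of the two Hopf fields $K_\pm=\frac12(K_1\pm K_2)$, one can complete a square in the scalar curvature so that the square vanishes on the Gibbons--Hawking metrics of one orientation. Neither choice suffices on its own. However, the resulting identity involves only first derivatives of the length of the field. We can therefore use, at each point, whichever of $K_+$ and $K_-$ is longer. The boundary term along a rod then becomes the logarithm of its age.

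Part (2) is proved in Section \ref{negative}. We start from an orbifold of negative mass whose only compact rod is the given one, and build $M$ by attaching compact orbifolds at its fixed points. Lock and Viaclovsky \cite{LV} used such an induction on weighted projective planes to construct scalar-flat K\"ahler metrics on minimal resolutions. Here the pieces are attached with both orientations.

\subsection{The group $\ZZ_2$}
If $\Gamma=\{\pm1\}$, then $\Lambda$ is generated by $K_+$ and $K_-$, so every nonzero lattice vector satisfies $|\alpha|+|\beta|\geq1$. This settles, for toric metrics, the one nontrivial cyclic group not covered by the counterexamples above.

\begin{corollary}\label{Z2}
A toric ALE manifold with $\Gamma=\ZZ_2$ and $R\geq0$ has nonnegative mass. The mass vanishes only for the Eguchi--Hanson metrics.
\end{corollary}

The corollary applies, for example, to the manifolds $T^*S^2\#\,j\CP^2\#\,l\overline{\CP}{}^2$, which are not spin when $j+l>0$. We do not know whether it remains true without symmetry. For larger groups, the symmetry hypothesis in part (1) cannot be dropped; see Remark \ref{needed}.

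\subsection{A lower bound for the mass}
The inequality in part (1) follows from an estimate which requires no assumption on the ages or on the sign of $R$. Let $w$ be the harmonic function on $\Sigma$ which vanishes on the boundary and is asymptotic to $\frac12|z_1z_2|$. For each compact rod, put $\ell(I)=\int_I|dw|\,ds>0$.

\begin{theorem}\label{bound}
Every toric ALE manifold satisfies
\[
\frac32|\Gamma|\,m\;\geq\;\int_\Sigma wR\,dA+2\sum_{I}\ell(I)\log\age(I),
\]
where the sum is over the compact rods.
\end{theorem}

\section{Model metrics}\label{models}

We will use the following form of \eqref{massdef}. Let $k_{rr}$ be the radial component of $k$, and let $\tr'k$ be its trace over the tangent space of $S_r$. After a tangential divergence is discarded,
\begin{align}\label{polar}
12\pi^2m=\lim_{r\to\infty}\int_{S_r/\Gamma}\Big(-\partial_r\tr'k+\frac{3k_{rr}-\tr'k}{r}\Big)dS.
\end{align}

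Two linearly independent primitive vectors $a,b\in\Lambda$ define a surjection $\U(1)^2\to T$. Its kernel $\Gamma_{a,b}$ is finite and acts freely on $S^3$. A fixed point of a $T$-orbifold modeled on $\CC^2/\Gamma_{a,b}$ will be called a \emph{corner of type $(a,b)$}. It is a smooth point when $a,b$ is a basis of $\Lambda$. Changing the sign of $a$ or $b$ amounts to conjugating a coordinate, and does not change the model.

\subsection{Weighted blow-ups}
The metrics below are known; see \cite{LeBrun} for $\alpha=\beta$, and \cite{AR} for weighted blow-ups. We include the computation, since we need the sign of the mass.

\begin{proposition}\label{blowup}
Let $v=\alpha K_1+\beta K_2\in\Lambda$ be primitive, with $\alpha,\beta>0$. There is a scalar-flat toric ALE orbifold $X_v$, whose orbit space is a half-plane without interior singular points, with three rods labeled $K_1,v,K_2$. Its mass is
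\[
m=\frac{2(\alpha+\beta-1)}{3|\Gamma|\alpha\beta}.
\]
\end{proposition}

\begin{proof}
Let $X_v$ be the symplectic toric orbifold with moment polygon
\[
\{\mu_1\geq0,\ \mu_2\geq0,\ \alpha\mu_1+\beta\mu_2\geq1\}
\]
and angle coordinates $\phi_1,\phi_2$. Put $A=1/\alpha$ and $B=1/\beta$, and parametrize the polygon by
\[
\mu_1=(t+A)y,\qquad\mu_2=(t+B)(1-y),\qquad t\geq0,\quad0\leq y\leq1.
\]
Up to sign, the Jacobian is $D=y(t+B)+(1-y)(t+A)>0$. Set
\begin{gather*}
P=(t+A)(t+B),\qquad Q=y(1-y),\\
\vartheta_1=y\,d\phi_1+(1-y)\,d\phi_2,\qquad\vartheta_2=(t+A)\,d\phi_1-(t+B)\,d\phi_2.
\end{gather*}
The symplectic form is $dt\wedge\vartheta_1+dy\wedge\vartheta_2$. For a positive function $F(t)$, it is compatible with
\[
g_F=D\Big(\frac{dt^2}{2F}+\frac{dy^2}{2Q}\Big)+H,\qquad H=\frac2D\big(F\vartheta_1^2+Q\vartheta_2^2\big).
\]
The metric $g_P$ is Euclidean, with $\mu_j=\frac12|z_j|^2$.

The metric $g_F$ is K\"ahler if its first term is a Hessian in the variables $\mu_j$. The affine function $L_s=\frac{\mu_1}{s+A}+\frac{\mu_2}{s+B}-1$ vanishes along $\{t=s\}$, where its differential is $(D/P)\,dt$. Hence, for any function $\kappa$, the Hessian of $\int^{t(\mu)}\kappa(s)L_s(\mu)\,ds$ is $\kappa(t)(D/P)\,dt^2$. The first terms of $g_F$ and $g_P$ differ by a tensor of this form, so $g_F$ is K\"ahler.

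Abreu's formula \cite{Abreu} gives $R=-\sum\partial_{\mu_i}\partial_{\mu_j}H_{ij}$. The matrix $H$ differs from its Euclidean value by $2(F-P)D^{-1}e\otimes e$, where $e=(y,1-y)$ is the vector field $\partial_t$. This field is constant along its own flow lines, and $\Div(\varphi e)=D^{-1}\partial_t(D\varphi)$ for every function $\varphi$. Therefore
\[
R=-\frac{2(F-P)''}{D}.
\]
Take $F=t(t+AB)$, so that $R=0$.

The matrix $H$ is smooth on the closed polygon. On the interior of each edge it has rank one, with kernel spanned by the label. Near the three edges, respectively,
\begin{gather*}
H(K_1,K_1)=2\mu_1+O(y^2),\qquad H(K_2,K_2)=2\mu_2+O((1-y)^2),\\
H(v,v)=2(\alpha\mu_1+\beta\mu_2-1)+O(t^2).
\end{gather*}
These are the conditions for $g_F$ to extend to a smooth orbifold metric \cite[Proposition 1]{ACGT}.

Finally, $t=\frac12r^2+O_\infty(1)$. If $n$ is the Euclidean unit conormal to the level sets of $t$, then
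\[
g_F-g_P=(P/F-1)\,n^2+(F/P-1)(Jn)^2.
\]
Thus $g_F$ is ALE of order $2$. With $c=AB-A-B$, we have $k_{rr}=-2cr^{-2}$ and $\tr'k=2cr^{-2}$, up to $O_\infty(r^{-4})$. By \eqref{polar}, $m=-2c/(3|\Gamma|)$.
\end{proof}

\subsection{Compact orbifolds of positive scalar curvature}\label{blocks}
We use the equivariant form \cite{BB} of the Gromov--Lawson theorem \cite{GL}. If $R>0$ near the site of an equivariant surgery of codimension at least $3$, then the surgered manifold has an invariant metric which is unchanged outside a small neighborhood of that site, and has $R>0$ on the modified region. Applied in uniformizing charts, this also gives the connected sum at two corners of the same type.

The following compact $T$-orbifolds have invariant metrics with $R>0$. They are smooth away from their corners.

\smallskip
(A) \emph{A triangle with any pairwise independent primitive labels $a,b,c$.} The labels define a surjection $\U(1)^3\to T$. Its kernel acts on the round $S^5$ with finite stabilizers, and freely away from the three coordinate circles. The quotient has positive sectional curvature by O'Neill's formula.

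\smallskip
(B) \emph{A $2j$-gon whose labels alternate between independent primitive vectors $a$ and $b$.} Let $\U(1)^2$ act on $S^3\times S^1$, with the first factor rotating the first coordinate of $S^3\subset\CC^2$, and the second rotating $S^1$. The orbit space is a disc. Let $\varrho$ rotate the second coordinate of $S^3$ through $2\pi/j$. Perform surgery, equivariantly for $\U(1)^2\times\langle\varrho\rangle$, on the $j$ circles $\{(0,e^{2\pi il/j})\}\times S^1$. Each surgery inserts a rod fixed by the second factor. Then divide by $\Gamma_{a,b}$.

\smallskip
(C) \emph{A bigon with labels $a,b$ and one exceptional orbit of prescribed type.} Let $q\in T$ have order $j$, and divide the orbifold (B) by the cyclic group generated by $\varrho^{\pm1}q^{-1}$. This group acts freely. In the quotient, $q$ fixes the central orbit and rotates its normal plane through $\pm2\pi/j$.

\section{Orbit spaces}\label{orbits}

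\subsection{Local structure}
Since $M$ is oriented and the action is effective, the slice theorem leaves three kinds of nonprincipal orbit. A fixed point gives a corner of $\Sigma$. An orbit whose isotropy group is a circle gives an interior point of a rod. An orbit with finite cyclic isotropy gives a cone point in the interior of $\Sigma$. There are finitely many rods, corners and cone points.

The surface $\Sigma$ is orientable. We orient it by the coordinates $|z_1|=r\cos\theta$ and $|z_2|=r\sin\theta$ on its end. Its \emph{weights} are the labels of the rods and, at each cone point, the element of $T$ which rotates the normal plane through the least positive angle. Since $\partial\Sigma\neq\emptyset$, the weighted orbit space determines $M$ up to equivariant diffeomorphism \cite{OR,HS}.

The quotient metric $h$ on $\Sigma$ is a smooth orbifold metric, with the rods as mirrors. To see this, take linear equivariant coordinates $z_j=x_j+iy_j$ at a fixed point or at infinity, and restrict to the real plane $\{y_1=y_2=0\}$. There $d|z_j|=\pm dx_j$, so $h^{jl}=g^{-1}(dx_j,dx_l)$. This extends smoothly over the axes, and is invariant under the reflections in them. The same argument applies along a rod.

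Define functions on $\Sigma$ by
\begin{align}\label{defs}
\rho=|K_+\wedge K_-|,\qquad\lambda=\max\big(|K_+|^2,|K_-|^2\big),\qquad\sigma=\frac{\langle K_+,K_-\rangle}{\lambda}.
\end{align}
Away from the corners, $\lambda$ is positive, and $\lambda$ and $\sigma$ are locally Lipschitz. At a corner, $\lambda$ is comparable to $x_1^2+x_2^2$. On the real plane the rotation fields are $x_j\partial_{y_j}$. Hence $\rho$ is a smooth positive multiple of $|x_1x_2|$ near a corner, and of the distance to the rod near a rod.

\begin{lemma}\label{rod}
Along a rod $I$, the function $\sigma$ is constant and $\sqrt\lambda=\age(I)\,|d\rho|$.
\end{lemma}

\begin{proof}
Write the label as
\[
v=\alpha K_1+\beta K_2=(\alpha+\beta)K_++(\alpha-\beta)K_-.
\]
It vanishes over $I$, so $K_+$ and $K_-$ are in a fixed ratio there, and $\sigma$ is constant.

Let $s$ be the distance to the surface fixed by $v$. Since $v$ is primitive, it rotates the normal planes with unit speed. The fields $K_\pm$ are tangent to the surface. Therefore
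\[
|\alpha\mp\beta|\,\rho=|K_\pm\wedge v|=|K_\pm|\,s+o(s).
\]
So $|K_\pm|=|\alpha\mp\beta|\,|d\rho|$ along $I$. The larger of the two numbers $|\alpha\mp\beta|$ is $|\alpha|+|\beta|$.
\end{proof}

\subsection{A harmonic function}

\begin{lemma}\label{harmonic}
There is an $h$-harmonic function $w$, positive in the interior of $\Sigma$ and zero on its boundary, such that $u=\log(\rho/w)$ is smooth on the orbifold $\Sigma$. The ALE chart can be chosen so that, on the end,
\begin{align}\label{chart}
w=\tfrac14r^2\sin2\theta,\qquad h=e^{2\gamma}(dr^2+r^2d\theta^2),\qquad\gamma,u=O_\infty(r^{-\tau}).
\end{align}
\end{lemma}

\begin{proof}
On the end, $\Delta(\frac12x_1x_2)=O(r^{-\tau})$. The function
\[
b=r^{2-\tau}\cos\big(\tfrac32(\theta-\tfrac\pi4)\big)
\]
is comparable to $r^{2-\tau}$ on the closed quadrant, and $\Delta b\leq-cr^{-\tau}$ for some $c>0$ and all large $r$. Solving Dirichlet problems on an exhaustion, with a multiple of $b$ as barrier, gives a harmonic function $w_0=\frac12x_1x_2+O(r^{2-\tau})$ on the end which vanishes on the axes. Let $\chi$ be a radial cutoff supported in the end and equal to $1$ near infinity. Then $\Delta(\chi w_0)$ has compact support. Correcting $\chi w_0$ by a Dirichlet Green potential, which is bounded, produces a harmonic function $w$ on $\Sigma$ with zero boundary values.

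The odd extension of $w$ across the mirrors is harmonic, hence smooth. On the end, rescaled Schauder estimates and oddness give
\[
w=\tfrac12x_1x_2\big(1+O_\infty(r^{-\tau})\big).
\]
So $w>0$ in the interior by the maximum principle, and $dw\neq0$ on the interior of each rod by the Hopf lemma. At a corner, the leading Taylor term of $w$ is a nonzero harmonic polynomial which is odd in both variables and nonnegative on a quadrant. It is therefore a positive multiple of $x_1x_2$. It follows that $u$ is smooth.

It remains to adjust the chart. On the exterior of a large disc in the real plane, $w$ has zero flux, because it is odd. It thus has a harmonic conjugate $z$, which is even in both variables and satisfies $z+iw=\frac14(x_1+ix_2)^2+O_\infty(r^{2-\tau})$. Take the branch
\[
\xi_1+i\xi_2=2\sqrt{z+iw}=x_1+ix_2+O_\infty(r^{1-\tau}).
\]
Each ratio $\xi_j/x_j$ is smooth and even in both variables. By Whitney's theorem on even functions \cite{Whitney}, it defines an invariant function $1+O_\infty(r^{-\tau})$ near infinity in $\CC^2$. The coordinates $(\xi_j/x_j)z_j$ give an equivariant ALE chart in which \eqref{chart} holds.
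\end{proof}

\section{The mass formula}\label{formula}

Over the regular part of $\Sigma$, the manifold $M$ is a principal $T$-bundle with a connection. Let $\mathcal F$ be its curvature, and set
\[
f=\lambda e^{-u},\qquad E=d\log f-\frac fw*d\sigma,\qquad\eta=\log\frac{e^{2u}|dw|^2}{\lambda}.
\]
The form $dw$ has finitely many interior zeros $p$, and every cone point is one of them. Let $n_p\geq1$ be the order of the zero in a uniformizing chart, and let $j_p$ be the order of the isotropy group. Theorem \ref{bound} is an immediate consequence of the following identity.

\begin{theorem}\label{identity}
For every toric ALE manifold,
\begin{align*}
\frac32|\Gamma|\,m={}&\int_\Sigma w\Big(R+\frac14|\mathcal F|^2+\frac32|du|^2+\frac12|E|^2\Big)dA\\
&+2\sum_I\ell(I)\log\age(I)+4\pi\sum_p\frac{n_p}{j_p}\,w(p).
\end{align*}
\end{theorem}

\subsection{A divergence identity}

\begin{lemma}\label{divergence}
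Let $Y=2w\nabla(\log|dw|-u)-\eta\nabla w$. Almost everywhere on $\Sigma$,
\[
w\Big(R+\frac14|\mathcal F|^2+\frac32|du|^2+\frac12|E|^2\Big)dA=(\Div Y)\,dA+df\wedge d\sigma.
\]
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of $K_+,K_-$, so that $\det G=\rho^2$. The scalar curvature of a torus bundle is given by
\[
R+\tfrac14|\mathcal F|^2=R_h-2\frac{\Delta\rho}{\rho}+|d\log\rho|^2-\tfrac14\tr\langle G^{-1}dG,G^{-1}dG\rangle.
\]
Where $|K_+|\geq|K_-|$, we have
\[
G=\begin{pmatrix}\lambda&\lambda\sigma\\ \lambda\sigma&\lambda\sigma^2+\rho^2/\lambda\end{pmatrix}.
\]
Where $|K_-|\geq|K_+|$, the same holds with the basis vectors interchanged, and this does not affect the trace. Two Lipschitz functions have the same differential almost everywhere on the set where they agree. Hence, almost everywhere,
\[
\tfrac14\tr\langle G^{-1}dG,G^{-1}dG\rangle=\tfrac12|d\log\rho|^2+\tfrac12\Big|d\log\frac\rho\lambda\Big|^2+\frac{\lambda^2}{2\rho^2}|d\sigma|^2,
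\]
and so
\begin{align}\label{scal}
R+\tfrac14|\mathcal F|^2=R_h-2\frac{\Delta\rho}\rho+\langle d\log\rho,d\log\lambda\rangle-\tfrac12|d\log\lambda|^2-\frac{\lambda^2}{2\rho^2}|d\sigma|^2.
\end{align}

Since $w$ is harmonic, the metric $|dw|^2h$ is flat where $dw\neq0$. Thus $R_h=2\Delta\log|dw|$. Substituting $\rho=e^uw$ in \eqref{scal} and multiplying by $w$, we obtain
\begin{align*}
w\big(R+\tfrac14|\mathcal F|^2\big)={}&2w\Delta\log|dw|-2w\Delta u-4\langle du,dw\rangle+\langle dw,d\log\lambda\rangle\\
&-\frac32w|du|^2-\frac w2|d\log f|^2-\frac{f^2}{2w}|d\sigma|^2.
\end{align*}
The first line on the right is $\Div Y$. The lemma now follows from
\[
\Big(\frac w2|d\log f|^2+\frac{f^2}{2w}|d\sigma|^2\Big)dA=\frac w2|E|^2\,dA-df\wedge d\sigma.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{identity}}
Cut $\Sigma$ off at a large radius $r$, and remove discs of radius $\varepsilon$ around the corners and the interior zeros of $dw$. On the remaining compact domain, $Y$, $f$ and $\sigma$ are Lipschitz. By Stokes' theorem, the integral of the identity in Lemma \ref{divergence} equals the boundary integral of $\langle Y,\nu\rangle\,ds+f\,d\sigma$. We evaluate this on each part of the boundary.

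\smallskip
\emph{Rods.} Here $w=0$, $\partial_\nu w=-|dw|$ and $e^u|dw|=|d\rho|$. By Lemma \ref{rod},
\begin{align}\label{etarod}
\eta=-2\log\age(I),
\end{align}
and $d\sigma$ vanishes along $I$. As $\varepsilon\to0$, a compact rod contributes $-2\ell(I)\log\age(I)$. The noncompact rods have age $1$ and contribute nothing.

\smallskip
\emph{Corners.} On the arc of radius $\varepsilon$, the functions $w$ and $f$ are $O(\varepsilon^2)$, the function $\eta$ is bounded, and $d\log|dw|$ and $d\sigma$ are $O(\varepsilon^{-1})$. The contribution tends to zero.

\smallskip
\emph{Interior zeros.} In a conformal uniformizing coordinate, $\log|dw|$ is $n_p$ times the logarithm of the radius, plus a smooth function. Only the term $2w\nabla\log|dw|$ survives in the limit, and it contributes $-4\pi n_pw(p)/j_p$.

\smallskip
\emph{Infinity.} Use the chart \eqref{chart}, and write $\lambda=\frac14r^2e^{\kappa}$, where $\kappa=O(r^{-\tau})$. Then $|dw|=\frac12re^{-\gamma}$ and $\eta=2u-2\gamma-\kappa$. Since $r\partial_rw=2w$ and $\int_0^{\pi/2}2w\,d\theta=\frac12r^2$,
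\[
\int\langle Y,\nu\rangle\,ds=\frac{r^2}2+\int_0^{\pi/2}2w\big(-r\partial_r(\gamma+u)-2u+2\gamma+\kappa\big)d\theta.
\]
Along the arc, $\sigma$ runs from exactly $1$ to exactly $-1$, and $\partial_\theta\sigma=-2\sin2\theta+O(r^{-\tau})$ almost everywhere. Hence
\[
\int f\,d\sigma=\frac{r^2}{4}\int e^{\kappa-u}d\sigma=-\frac{r^2}2-\int_0^{\pi/2}2w(\kappa-u)\,d\theta+O(r^{2-2\tau}).
\]
The function $\kappa$ cancels from the sum. Since $\tau>1$, the contribution of the arc is
\begin{align}\label{infinity}
\int_0^{\pi/2}2w\big(-r\partial_r(\gamma+u)+2\gamma-u\big)d\theta+o(1).
\end{align}

To compare this with the mass, note that $|dr|_g^2=e^{-2\gamma}$ and that the volume density of $g$ is $e^{2\gamma+u}$. Up to errors $O_\infty(r^{-2\tau})$, this gives
\[
k_{rr}=2\gamma,\qquad\tr'k=2\gamma+2u.
\]
The integrand of \eqref{polar} is therefore
\[
\frac2r\big(-r\partial_r(\gamma+u)+2\gamma-u\big)+O(r^{-2\tau-1}).
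\]
After integration over the orbits, the measure on $S_r/\Gamma$ is $8\pi^2|\Gamma|^{-1}wr\,d\theta$. So \eqref{infinity} converges to $\frac32|\Gamma|m$.

Now let $\varepsilon\to0$ and then $r\to\infty$. The function $wR$ is integrable on $\Sigma$, because $u$ is bounded and $R$ is integrable on $M$. The other integrands are nonnegative, so monotone convergence applies. This proves the theorem. \qed

\section{Metrics of negative mass}\label{negative}

In this section we prove part (2) of Theorem \ref{main}. Let $v=\alpha K_1+\beta K_2$ be a label of $M$ with $|\alpha|+|\beta|<1$. Since $K_1$ and $K_2$ are primitive, neither $\alpha$ nor $\beta$ is zero. After conjugating the coordinates at infinity as needed, we may assume that both are positive.

\subsection{Cutting the orbit space}
Join each compact component of $\partial\Sigma$ to a noncompact rod by an arc whose endpoints lie in the interiors of rods with independent labels. This is possible because no label is parallel to both $K_1$ and $K_2$. Choose the arcs to be disjoint and to avoid the cone points, and cut along them. The boundary is now connected.

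If the surface has genus $\mathfrak g$, cut it along $2\mathfrak g$ further arcs, each running from one noncompact rod to the other, so that it becomes a half-plane. Such arcs exist: the surface is obtained from a half-plane by attaching $2\mathfrak g$ bands whose feet occur in the order $1,\dots,2\mathfrak g,1,\dots,2\mathfrak g$, and one takes the arcs along the cores of the bands.

Collapse each of the two copies of every arc to a corner. The result is a weighted half-plane $\Sigma_0$ with labels
\[
K_1=v_0,\ v_1,\ \dots,\ v_N=K_2.
\]
Consecutive labels are independent, and $v=v_i$ for some $i$. One recovers $\Sigma$ from $\Sigma_0$ by connected sums at pairs of corners of the same type.

\begin{lemma}\label{strings}
Let $a_0,\dots,a_n$ be primitive vectors such that consecutive ones are independent, and such that $a_0,a_n$ are independent. Then a corner of type $(a_0,a_n)$ can be replaced by the string $a_0,\dots,a_n$ through connected sums with the orbifolds {\rm(A)} and {\rm(B)} of Section \ref{blocks}.
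\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Suppose that $a_{l-1}$ and $a_{l+1}$ are independent for some $l$. By induction we obtain the string with $a_l$ omitted. A connected sum with the triangle labeled $a_{l-1},a_l,a_{l+1}$ then inserts $a_l$.

Otherwise $a_{l+1}=\pm a_{l-1}$ for all $l$. The string alternates, and $n$ is odd. It is produced by one connected sum with the polygon (B) with $n+1$ sides.
\end{proof}

\subsection{Construction of the metrics}
By Proposition \ref{blowup}, the scalar-flat orbifold $X_v$ has negative mass. Choose an invariant, compactly supported function $\chi\geq0$ which is positive at both corners, and let $\psi>0$ be the decaying solution of $-\Delta\psi=\chi$. Multiply the metric by $(1+\varepsilon\psi)^2$. For small $\varepsilon>0$ the mass is still negative. We now have $R\geq0$, with $R>0$ at the corners.

Apply Lemma \ref{strings} to the strings $v_0,\dots,v_i$ and $v_i,\dots,v_N$. Next, add the cone points by connected sums with orbifolds (C), at any corner. The weighted orbit space is now $\Sigma_0$. Finally, perform the connected sums which turn $\Sigma_0$ into $\Sigma$.

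At every stage $R>0$ at all the corners, so the equivariant Gromov--Lawson theorem applies. The metric near infinity is never changed. In the end, adjacent labels form bases of $\Lambda$, so the space is a manifold. It has the same weighted orbit space as $M$, and is therefore equivariantly diffeomorphic to $M$.

Thus $M$ has an invariant ALE metric $g'$ of negative mass, whose scalar curvature is nonnegative and compactly supported. The equation $-6\Delta\varphi+R\varphi=0$ has a unique solution tending to $1$ at infinity, and this solution is positive and invariant. The metric $\varphi^2g'$ is scalar-flat, and
\[
m(\varphi^2g')=m(g')-\frac1{12\pi^2}\int_MR\varphi\,dV<0.
\]
This proves part (2). \qed

\begin{remark}\label{needed}
Let $X$ be a Gibbons--Hawking space with $p\geq3$ collinear centers. Its labels are $v_j=(1-\frac jp)K_1+\frac jpK_2$. Inserting the label $v_0+v_1$, and then summing with a square (B), gives an action on $X\#\overline{\CP}{}^2\#(S^2\times S^2)$ with all ages at least $1$.

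On the other hand, inserting $v_0-v_1$ gives $X\#\CP^2$, with a rod of age $2/p$. Two further sums give $X\#\CP^2\#2\overline{\CP}{}^2$, which therefore has a scalar-flat metric of negative mass. These two manifolds are diffeomorphic. So for $p\geq3$, part (1) of Theorem \ref{main} fails for metrics which are not invariant under the given action.
\end{remark}

\section{Gibbons--Hawking metrics}\label{GH}

It remains to treat the case of equality in part (1). The Gibbons--Hawking metrics \cite{GH} have zero mass. Conversely, suppose that all ages are at least $1$, that $R\geq0$, and that $m=0$. Then every term in Theorem \ref{identity} vanishes. Since $u\to0$ at infinity,
\[
R=0,\qquad\mathcal F=0,\qquad u=0,\qquad E=0.
\]
Moreover, all ages equal $1$, and $dw$ has no interior zeros. In particular, there are no cone points.

The metric $|dw|^2h$ is flat, its boundary is geodesic, and each corner has angle $\pi$. Its double is a complete flat surface with a Euclidean end, and hence is the plane. So $\Sigma$ is a closed half-plane, with coordinate $\zeta=z+iw$. Let $\zeta_1,\dots,\zeta_N\in\RR$ be the corners, and write $\zeta-\zeta_j=d_je^{i\theta_j}$.

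Put $V=1/\lambda$. The equation $E=0$ reads
\begin{align}\label{monopole}
d\sigma=w*dV.
\end{align}
Therefore $V$ is an axisymmetric harmonic function on $\RR^3$ minus the axis. It is locally bounded away from the corners, so it extends harmonically over the rods. It is positive, blows up at the corners, and satisfies $|\zeta|V\to1$ at infinity. By B\^ocher's theorem and the maximum principle,
\[
V=\sum_j\frac{c_j}{d_j},\qquad c_j>0,\qquad\sum_jc_j=1.
\]
Integrating \eqref{monopole}, with $\sigma=1$ on the rod $\theta=0$, gives $\sigma+iwV=\sum_jc_je^{i\theta_j}$. Since $\rho=w$, it follows from \eqref{defs} that
\[
\frac{|K_+|^2|K_-|^2}{\lambda^2}=\Big|\sum_jc_je^{i\theta_j}\Big|^2.
\]
If $N=1$, then $|K_+|=|K_-|$ everywhere. If $N\geq2$, the right side is less than $1$ on the open half-plane, so one of the two fields is strictly longer throughout it. In either case, after changing the sign of $K_2$ if necessary, $\lambda=|K_+|^2$ on all of $\Sigma$.

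Equation \eqref{scal} and the harmonicity of $V$ now give
\[
R_h=|d\log\lambda|^2-\frac{\langle dw,d\log\lambda\rangle}{w}=\Delta\log\lambda.
\]
Hence $\eta$ is harmonic. It is bounded, and it vanishes on the rods by \eqref{etarod}, so $\eta=0$. In other words, $h=V|d\zeta|^2$. The connection is flat, so there are angle coordinates with $K_+=\partial_\psi$ and $K_-=\partial_\phi$ in which
\[
g=V\big(dz^2+dw^2+w^2d\phi^2\big)+V^{-1}(d\psi+\sigma\,d\phi)^2.
\]
Together with \eqref{monopole}, this is the Gibbons--Hawking ansatz.

Finally, over a rod the field $K_--\sigma K_+$ vanishes. Its coefficients satisfy $|\alpha|+|\beta|=\max(1,|\sigma|)=1$, so it is the label of that rod. The labels on the two sides of $\zeta_j$ thus have determinant $\pm2c_j$ with respect to $K_+,K_-$. They form a basis of $\Lambda$, whose covolume with respect to $K_+,K_-$ is $2/|\Gamma|$. So $c_j=1/|\Gamma|$ for every $j$, and $N=|\Gamma|$. Hence $(M,g)$ is the Gibbons--Hawking space with centers $\zeta_1,\dots,\zeta_N$. For $|\Gamma|=2$ this is the Eguchi--Hanson metric. The proofs of Theorem \ref{main} and Corollary \ref{Z2} are complete. \qed

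\end{document}
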